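# Causal teams as sets of acyclic maps: short proofs of the Barbero–Yang theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero and Yang determined the expressive power of three logics of interventionist counterfactuals, over causal teams and over generalized causal teams, and gave complete natural deduction calculi for them. We give short proofs of these theorems from the definitions, for the same calculi. Up to equivalence, a causal model is a single acyclic map, and counterfactuals read off its function table. This settles expressive power. One canonical team then proves completeness for both extensions of the basic logic, under both semantics, without normal forms or the disjunction property.

## 1. Introduction

**Previous results.** Barbero and Yang [1] study a counterfactual language $\mathcal{CO}$, its extension $\mathcal{CO}_\sqcup$ by global disjunction, and its extension $\mathcal{COD}$ by dependence atoms. Their main results characterize the definable classes of teams (Theorems 4.4 and 5.1, in the arXiv numbering) and establish strong completeness (Theorems 4.14, 5.10, 5.19 and 5.22). Completeness of $\mathcal{CO}$ over causal teams is due to Barbero and Sandu [3]. For the other results, the only proofs we know are in [1] and its conference version [2]. They adapt the methods of [4, 8].

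**What is new.** We prove all these theorems at full strength, treating the two semantics together. No result of [1, 2, 3] and no expressive or deductive completeness theorem for team logic is assumed.

| Step | In [1] | Here |
|---|---|---|
| Dummy arguments | Carried throughout, using a preorder on teams and unions of causal teams | Removed once: equivalence becomes equality of maps |
| Definability | Characterization of function systems, quotient cardinalities, transfer between the semantics | One identity, (1), and explicit formulas |
| Completeness of $\mathcal{CO}$ | Imported from [3] after deriving its axioms | Proved directly |
| The four other completeness theorems | Two normal forms, the disjunction property, reduction to finitely many premises, transfer to causal teams | One splitting lemma and one canonical team |

The disjunction property fails over causal teams, which is why [1] treats them indirectly. Our argument does not use it. The proof also shows that three of the rules in [1] are redundant.

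**Borrowed ideas.** Viewing an intervention as replacement by a constant function is standard, as is the unique fixed point of an acyclic map [7]. Reading structural equations off a maximal consistent set is Halpern's idea [5]; see also [6], which exploits uniqueness of solutions. The counting trick in Section 4 is Huuskonen's, published in [8]. The reduction of dependence to constancy appears in [1, 8], and interventions on all variables but one are used in [1, 5]. Section 7 uses the Lindenbaum construction familiar from intuitionistic logic.

## 2. Setting and theorem

Fix a finite nonempty set $D$ of variables, each with a finite nonempty range $\mathrm{Ran}(V)$. Let $A=\prod_{V\in D}\mathrm{Ran}(V)$ be the set of assignments.

**Syntax.** An *antecedent* $a$ is a conjunction of equations $X=x$. It is *consistent* if it gives no variable two values, and we then also regard it as a partial assignment. We write $[a]\varphi$ for the counterfactual with antecedent $a$. The formulas of $\mathcal{CO}$, called *classical*, are
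$$\alpha::= X=x\mid\neg\alpha\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid[a]\alpha .$$
The language $\mathcal{CO}_\sqcup$ adds a binary connective $\sqcup$. The language $\mathcal{COD}$ adds atoms $\mathrm{dep}(\mathbf X;Y)$, written $\mathrm{con}(Y)$ when $\mathbf X$ is empty. Only classical formulas may be negated, and $\alpha$ always denotes a classical formula.

Put $\bot:=(X=x)\wedge\neg(X=x)$. An empty $\vee$-disjunction is $\bot$, and an empty conjunction is $\neg\bot$. For empty $a$, the expression $[a]\varphi$ means $\varphi$.

**Models and teams.** A *system* $F$ specifies a set of *endogenous* variables. For each such $V$ it gives a set of parents in $D\setminus\{V\}$ and a function $F_V$ from their values to $\mathrm{Ran}(V)$. We regard $F_V$ as a function on $A$. The other variables are *exogenous*.

A *model* is a pair $(s,F)$ such that $F$ has an acyclic parent graph and $s\in A$ satisfies $s(V)=F_V(s)$ for all endogenous $V$. (As in [1], only these recursive models are considered.) We call $s$ its *state*.

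For consistent $a$, the model $(s,F)^a$ is obtained as follows. Make the variables of $a$ exogenous with the values given by $a$, keep the other exogenous values, and solve the remaining equations.

A *generalized causal team* is a set of models. A *causal team* is a set of models sharing one system. Satisfaction is defined by:

- $T\models X=x$ iff every state in $T$ gives $X$ the value $x$.
- $T\models\mathrm{dep}(\mathbf X;Y)$ iff any two states in $T$ that agree on $\mathbf X$ agree on $Y$.
- $T\models\neg\alpha$ iff $\{m\}\not\models\alpha$ for all $m\in T$.
- $T\models\varphi\wedge\psi$ iff $T$ satisfies both, and $T\models\varphi\sqcup\psi$ iff $T$ satisfies at least one.
- $T\models\varphi\vee\psi$ iff $T=T_1\cup T_2$ with $T_1\models\varphi$ and $T_2\models\psi$.
- $T\models[a]\varphi$ iff $a$ is inconsistent or $T^a:=\{m^a:m\in T\}$ satisfies $\varphi$.

Immediate inductions give the usual facts. The empty team satisfies every formula, and satisfaction passes to subsets. On singletons, $\neg,\wedge,\vee$ are Boolean. Classical formulas are *flat*: they hold in $T$ iff they hold in every singleton subset of $T$. A class of teams is called flat if membership in it has the same property.

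**Equivalence.** Let $N(F)$ be the set of endogenous $V$ with $F_V$ nonconstant. Models $(s,F)$ and $(t,G)$ are *equivalent* if $s=t$, $N(F)=N(G)$, and $F_V=G_V$ as functions on $A$ for all $V\in N(F)$. Two teams are equivalent if every member of either is equivalent to a member of the other.

**Theorem** (Barbero–Yang). *Let "team" mean either causal team throughout or generalized causal team throughout. Let $\mathcal K$ be a nonempty class of teams.*

**(A)** *$\mathcal K$ is definable in $\mathcal{CO}$ iff it is flat and closed under equivalence.*

**(B)** *$\mathcal K$ is definable in $\mathcal{CO}_\sqcup$ iff it is definable in $\mathcal{COD}$ iff it is closed under subsets and equivalence.*

**(C)** *For any set $\Gamma\cup\{\psi\}$ of formulas in one of the three languages, $\Gamma\models\psi$ iff $\Gamma\vdash\psi$ in the corresponding calculus of [1], recalled in Section 5.*

## 3. Worlds

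For a map $f:A\to A$, write $f_V(t)=f(t)(V)$. Draw an edge $X\to V$ if $f_V(t)\ne f_V(t')$ for some $t,t'$ differing only at $X$. Call $f$ a *world* if this graph has no cycles or loops.

Changing one variable at a time shows that $f_V$ depends only on the variables with an edge to $V$. Hence a world has exactly one fixed point, found by solving $s(V)=f_V(s)$ in topological order. This is its *state* $s_f$.

For consistent $a$, obtain $f^a$ by replacing $f_V$ with the constant $a(V)$ for each variable $V$ of $a$. This only deletes edges, so $f^a$ is a world. As worlds have states and interventions, the satisfaction clauses and the usual facts apply verbatim to sets of worlds. We write $f\models\alpha$ for $\{f\}\models\alpha$.

The *law* of $f$ is the family of its nonconstant coordinates $f_V$, indexed by their variables. A set of worlds is *uniform* if its members all have the same law.

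Send each model $(s,F)$ to the map $f=\pi(s,F)$ given by
$$f_V=\begin{cases}F_V&\text{if $V$ is endogenous},\\ \text{the constant }s(V)&\text{if $V$ is exogenous}.\end{cases}$$

**Lemma 1.**

1. *$\pi m$ is a world with the same state as $m$, and $\pi(m^a)=(\pi m)^a$.*
2. *Two teams are equivalent iff they have the same image under $\pi$.*
3. *Every set of worlds is the image of a generalized causal team. The images of causal teams are exactly the uniform sets.*
4. *$T\models\varphi$ iff $\pi T\models\varphi$.*

*Proof.* (1) The graph of $\pi(s,F)$ is a subgraph of the parent graph, and $s$ is a fixed point. Both $\pi(m^a)$ and $(\pi m)^a$ have the constant coordinate $a(V)$ at each variable $V$ of $a$, and agree with $\pi m$ elsewhere.

(2) By definition, two models are equivalent iff their images have the same law and state. These determine a world $f$, because a constant coordinate $f_V$ has value $s_f(V)$.

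(3) Given the law of a world, let $F$ have the coordinates in that law as its functions, with parents given by the edges. Every world $f$ with this law equals $\pi(s_f,F)$. Conversely, the law of $\pi(s,F)$ depends only on $F$.

(4) Use induction on $\varphi$. Part (1) handles atoms and counterfactuals, and $\neg,\wedge,\sqcup$ are immediate. For $\vee$, a cover of $T$ maps to a cover of $\pi T$. Conversely, a cover $\pi T=U_1\cup U_2$ lifts to the sets $T\cap\pi^{-1}U_i$, whose images are the $U_i$. ∎

For $t\in A$, let $t-V$ be the restriction of $t$ to $D\setminus\{V\}$. The state of $f^{t-V}$ agrees with $t$ outside $V$. Since $f_V$ does not depend on $V$, its value at $V$ is $f_V(t)$. Thus
$$f\models[t-V]\,V=v\quad\Longleftrightarrow\quad f_V(t)=v.\tag{1}$$

## 4. Expressive power: proof of (A) and (B)

The conditions are necessary by the usual facts and Lemma 1.

For sufficiency, given a set $U$ of worlds, put
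$$\theta_U:=\bigvee_{f\in U}\ \bigwedge_{t\in A,\,V\in D}[t-V]\,V=f_V(t),\qquad \mu:=\bigwedge_{t\in A,\,V\in D}[t-V]\,\mathrm{con}(V).$$
By (1), the disjunct for $f$ holds at $f$ and at no other world, while $\mu$ says that all worlds in the set have the same function table. So for every set $S$ of worlds,
$$S\models\theta_U\iff S\subseteq U,\qquad S\models\mu\iff|S|\le1.$$

Let $\mathcal K$ be closed under equivalence, and put $\mathcal P=\{\pi T:T\in\mathcal K\}$. By Lemma 1, $T\in\mathcal K$ iff $\pi T\in\mathcal P$, and we may evaluate formulas on $\pi T$.

If $\mathcal K$ is flat, it is defined by $\theta_U$ for $U=\{f:\{f\}\in\mathcal P\}$. This proves (A).

If $\mathcal K$ is closed under subsets, so is $\mathcal P$, since subsets of $\pi T$ lift to subsets of $T$. In particular $\emptyset\in\mathcal P$. We claim that both formulas
$$\bigsqcup_{U\in\mathcal P}\theta_U\qquad\text{and}\qquad\bigwedge_{U\notin\mathcal P}\Big(\neg\theta_U\vee\underbrace{\mu\vee\dots\vee\mu}_{|U|-1}\Big)$$
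define $\mathcal P$, and hence $\mathcal K$. This is clear for the first. In the second, the conjunct for $U$ holds in $S$ iff $|S\cap U|\le|U|-1$, that is, iff $U\not\subseteq S$. So the conjunction says that every subset of $S$ lies in $\mathcal P$, which means $S\in\mathcal P$. This proves (B). ∎

## 5. The calculi

These are the rules of [1, Definitions 4.12, 5.6, 5.11, 5.20], with some names shortened. Let $a;b$ be the antecedent obtained by deleting from $a$ the equations on variables of $b$ and then conjoining $b$. For distinct $X,Y$, let $X\leadsto Y$ be the $\vee$-disjunction of all formulas
$$[z]\big([X=x]\,Y=y\ \wedge\ [X=x']\,Y=y'\big),$$
where $x\ne x'$, $y\ne y'$, and $z$ is a partial assignment on $D\setminus\{X,Y\}$.

**The base calculus** serves for $\mathcal{CO}$ under both semantics. It has the classical introduction and elimination rules for $\wedge,\vee,\neg$, reductio ad absurdum, and the following rules.

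| Name | Rule |
|---|---|
| Val | $\vdash\bigvee_xX=x$, and $X=x\vdash\neg(X=x')$ for $x\neq x'$ |
| Eff | $\vdash[a\wedge Y=y]\,Y=y$ |
| Int | $a,\varphi\vdash[a]\varphi$, for $\varphi$ without counterfactuals |
| ExFalso | $\vdash[a\wedge X=x\wedge X=x']\varphi$, for $x\ne x'$ |
| Bot | $[a]\bot\vdash\varphi$, for consistent $a$ |
| RplA | if $a\dashv\vdash b$, then $[a]\varphi\vdash[b]\varphi$ |
| RplC | if $\varphi\vdash\psi$, then $[a]\varphi\vdash[a]\psi$ |
| Conj | $[a]\varphi,[a]\psi\vdash[a]\,(\varphi\wedge\psi)$ |
| Neg | $\neg[a]\alpha\vdash[a]\neg\alpha$ |
| Extr | $[a][b]\varphi\vdash[a;b]\varphi$, for consistent $a$ |
| Exp | $[a\wedge b]\varphi\vdash[a][b]\varphi$, if $a,b$ share no variable |
| Recur | $X_1\leadsto X_2,\dots,X_{k-1}\leadsto X_k\vdash\neg(X_k\leadsto X_1)$, for $k>1$ |

By RplA, order and repetition within an antecedent are immaterial.

**Both extensions** keep these rules, with $\vee$-elimination restricted to classical conclusions. They add commutativity and associativity of $\vee$, the rule $[a]\,(\varphi\vee\psi)\dashv\vdash[a]\varphi\vee[a]\psi$, and

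- $\vee$Rpl: if $\Gamma,\varphi\vdash\varphi'$, then $\Gamma,\varphi\vee\psi\vdash\varphi'\vee\psi$.

**For $\mathcal{CO}_\sqcup$**, add the usual disjunction introduction and elimination rules for $\sqcup$, and the distribution rules
$$\varphi\vee(\psi\sqcup\chi)\vdash(\varphi\vee\psi)\sqcup(\varphi\vee\chi),\qquad[a]\,(\psi\sqcup\chi)\vdash[a]\psi\sqcup[a]\chi.$$

**For $\mathcal{COD}$**, add the following, where $C(\cdot)$ marks one occurrence of a subformula and $\mathbf X=X_1,\dots,X_n$.

- ConI: $Y=y\vdash\mathrm{con}(Y)$.
- ConE: if $\Gamma,C(Y=y)\vdash\psi$ for all $y$, then $\Gamma,C(\mathrm{con}(Y))\vdash\psi$.
- DepI: if $\Gamma,\mathrm{con}(X_1),\dots,\mathrm{con}(X_n)\vdash\mathrm{con}(Y)$, then $\Gamma\vdash\mathrm{dep}(\mathbf X;Y)$.
- DepE: $\mathrm{dep}(\mathbf X;Y),\mathrm{con}(X_1),\dots,\mathrm{con}(X_n)\vdash\mathrm{con}(Y)$.

**Over causal teams**, both extensions also have

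- FunE: if $\Gamma,\Phi^F\vdash\psi$ for every system $F$, then $\Gamma\vdash\psi$.

Here, up to order and repetition of conjuncts,
$$\Phi^F=\bigwedge_{V\in N(F),\,t}[t-V]\,V=F_V(t)\ \ \wedge\bigwedge_{V\notin N(F),\,t,\,v}\big(\neg(V=v)\vee[t-V]\,V=v\big).$$
By (1), at a world $f$ the first part says that $f_V=F_V$ for $V\in N(F)$. The second says that every other $f_V$ is constantly $s_f(V)$. Hence
$$f\models\Phi^F\quad\Longleftrightarrow\quad f\text{ has the law }(F_V)_{V\in N(F)}.\tag{2}$$

We prove completeness next. The routine check of soundness is in Section 8.

## 6. Completeness for classical formulas

**Proposition 2.** *Let $\Gamma\cup\{\alpha\}$ be classical. If every world satisfying $\Gamma$ satisfies $\alpha$, then $\Gamma\vdash\alpha$ in the base calculus.*

*Proof.* If $\Gamma\nvdash\alpha$, then $\Gamma\cup\{\neg\alpha\}$ extends to a maximal consistent set of classical formulas. So it suffices to find a world satisfying each maximal consistent set $w$.

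By Val, $w$ contains exactly one equation $V=v$ for each $V$. Call the resulting assignment $\mathrm{val}(w)$. For consistent $a$, put
$$w^a=\{\beta:[a]\beta\in w\}.$$
By Neg, this set contains $\beta$ or $\neg\beta$ for every $\beta$. It is consistent, since otherwise Conj and RplC would put $[a]\bot$ in $w$, contrary to Bot. So $w^a$ is maximal consistent. Moreover:

(i) $(w^a)^b=w^{a;b}$, because Extr gives one inclusion and both sets are maximal consistent.

(ii) $\mathrm{val}(w^a)$ extends $a$, by Eff.

(iii) If $\mathrm{val}(w)$ extends $a$, then $\mathrm{val}(w^a)=\mathrm{val}(w)$, by Int.

Guided by (1), define $\widehat w:A\to A$ by
$$\widehat w_V(t)=\mathrm{val}(w^{t-V})(V).$$

*The map $\widehat w$ is a world.* Its graph has no loops, since $t-V$ omits $V$. Suppose $t,t'$ witness an edge $X\to Y$, and let $z$ be their common restriction to $D\setminus\{X,Y\}$. By (i), $(w^z)^{X=t(X)}=w^{t-Y}$, which contains $Y=\widehat w_Y(t)$. The same holds for $t'$. So $w$ contains a disjunct of $X\leadsto Y$, and hence $X\leadsto Y$ itself. Recur now excludes cycles.

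*Its state is $\mathrm{val}(w)$.* Indeed, (iii) with $a=\mathrm{val}(w)-V$ shows that $\mathrm{val}(w)$ is a fixed point.

*The construction commutes with interventions: $\widehat{w^a}=(\widehat w)^a$.* By (i), the $V$-coordinate of the left side at $t$ is $\mathrm{val}(w^{a;(t-V)})(V)$. If $V$ occurs in $a$, this is $a(V)$ by (ii). Otherwise $a;(t-V)=t-V$, and it is $\widehat w_V(t)$.

Now $\beta\in w\iff\widehat w\models\beta$ follows by induction on $\beta$, for all $w$ at once. Equations are handled by the state, and Boolean connectives by maximal consistency. For consistent $a$,
$$[a]\beta\in w\iff\beta\in w^a\iff(\widehat w)^a\models\beta\iff\widehat w\models[a]\beta.$$
For inconsistent $a$, the formula $[a]\beta$ is true, and it lies in $w$ by ExFalso. ∎

A single world is the image of a singleton team, which is a team of either kind. So Proposition 2 gives completeness of $\mathcal{CO}$ under both semantics.

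## 7. Completeness for the extensions

Fix any of the four calculi for $\mathcal{CO}_\sqcup$ or $\mathcal{COD}$. Define the *weight* of a formula by counting $1$ for each occurrence of $\sqcup$ or $\mathrm{con}$, and $1+|\mathrm{Ran}(\mathbf X)|$ for each occurrence of $\mathrm{dep}(\mathbf X;Y)$ with $\mathbf X$ nonempty. The formulas of weight zero are the classical ones.

**Lemma 3 (splitting).** *For every nonclassical $\varphi$ there are formulas $\varphi_1,\dots,\varphi_k$ of the same language and of smaller weight, with $k\geq1$, such that:*

(a) *a set of worlds satisfies $\varphi$ iff it satisfies some $\varphi_i$;*

(b) *$\varphi_i\vdash\varphi$ for all $i$;*

(c) *if $\Gamma,\varphi_i\vdash\psi$ for all $i$, then $\Gamma,\varphi\vdash\psi$.*

*Proof.* Write $\varphi=C(\eta)$, where $\eta$ is an outermost occurrence of a $\sqcup$-disjunction or a dependence atom. The path to this occurrence passes only through $\wedge$, $\vee$ and consequents of counterfactuals. Take $\varphi_i=C(\eta_i)$, with the $\eta_i$ as follows.

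| $\eta$ | the $\eta_i$ |
|---|---|
| $\eta_1\sqcup\eta_2$ | $\eta_1$ and $\eta_2$ |
| $\mathrm{con}(Y)$ | $Y=y$, for $y\in\mathrm{Ran}(Y)$ |
| $\mathrm{dep}(\mathbf X;Y)$, with $\mathbf X$ nonempty | the single formula $\rho=\bigvee_{\mathbf x}(\mathbf X=\mathbf x\wedge\mathrm{con}(Y))$ |

The weight drops in each row. Property (a) holds for $\eta$ and the $\eta_i$; in the last row, partition the set by the value of $\mathbf X$. The clauses for $\wedge$, $\vee$ and $[a]$ each preserve (a), so it holds for $\varphi$.

For (b) and (c), note that
$$\xi\vdash\xi'\quad\text{implies}\quad C(\xi)\vdash C(\xi').\tag{3}$$
This follows by induction on $C$ from the $\wedge$-rules, $\vee$Rpl with commutativity, and RplC.

*First row.* Property (b) follows from (3). Each of $\wedge$, $\vee$ and $[a]$ provably distributes over $\sqcup$: the first by the introduction and elimination rules, the others by the distribution rules. Induction on $C$, using (3), gives $\varphi\vdash\varphi_1\sqcup\varphi_2$. Now (c) is $\sqcup$-elimination.

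*Second row.* Property (b) follows from ConI and (3), and (c) is ConE.

*Third row.* By (3), it suffices to show $\eta\dashv\vdash\rho$. Proposition 2 gives $\vdash\bigvee_{\mathbf x}\mathbf X=\mathbf x$. Given $\eta$, each disjunct yields $\mathrm{con}(Y)$ by ConI and DepE. So $\vee$Rpl and commutativity give $\eta\vdash\rho$.

Conversely, by DepI we must derive $\mathrm{con}(Y)$ from $\rho$ and the atoms $\mathrm{con}(X_j)$. Apply ConE to every constancy atom in these assumptions. In each resulting case we have $\mathbf X=\mathbf x'$ and $\bigvee_{\mathbf x}(\mathbf X=\mathbf x\wedge Y=y_{\mathbf x})$, for some values $\mathbf x'$ and $y_{\mathbf x}$. Proposition 2 yields $Y=y_{\mathbf x'}$, and ConI finishes the derivation. ∎

**Proof of completeness.** Suppose $\Gamma\nvdash\psi$. Since derivations are finite, $\Gamma$ extends to a set $\Delta$ that is maximal subject to $\Delta\nvdash\psi$. Thus $\Delta$ is deductively closed, and $\Delta,\varphi\vdash\psi$ whenever $\varphi\notin\Delta$. Define
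$$U=\{f: f\text{ is a world satisfying every classical formula in }\Delta\}.$$
We show by induction on weight that
$$\varphi\in\Delta\iff U\models\varphi.$$
For classical $\varphi$, the forward direction follows from flatness, and the converse from Proposition 2 and deductive closure. For nonclassical $\varphi$,
$$\varphi\in\Delta\iff\text{some }\varphi_i\in\Delta\iff U\text{ satisfies some }\varphi_i\iff U\models\varphi.$$
The first step uses Lemma 3(b,c) and maximality, the second is the induction hypothesis, and the third is Lemma 3(a).

Hence $U\models\Gamma$ and $U\not\models\psi$. If the calculus has FunE, then some $\Phi^F$ belongs to $\Delta$, since otherwise FunE would give $\Delta\vdash\psi$. In that case $U$ is uniform by (2). By Lemma 1, $U$ is the image of a team of the required kind, and this team satisfies $\Gamma$ but not $\psi$. ∎

## 8. Soundness

By Lemma 1 we may work with sets of worlds, restricted to uniform sets when FunE is present. Both collections contain all singletons and are closed under subsets and interventions. We use induction on derivations.

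- **Connective rules and Val.** These follow from the clauses and the usual facts. In $\vee$-elimination, $\vee$Rpl, $\neg$-introduction and reductio, the side assumptions pass to subsets. In $\vee$-elimination and reductio, flatness then gives the conclusion on the whole set.
- **ExFalso, Bot, RplC, Conj, Neg and distribution.** These follow from the clauses. Here we use that $U^a$ is empty only if $U$ is, and that covers of $U^a$ lift to covers of $U$.
- **Eff, Extr, Exp.** For consistent antecedents, the state of $f^a$ extends $a$, and $(f^a)^b=f^{a;b}$. In the remaining cases the conclusions hold vacuously.
- **Int.** If $s_f$ extends $a$, it is also the fixed point of $f^a$. So if a nonempty $U$ satisfies $a$, then $U$ and $U^a$ have the same states. A formula without counterfactuals depends only on the set of states, by the induction of Lemma 1(4) applied to $f\mapsto s_f$.
- **RplA.** Every assignment is the state of a constant map. So by the induction hypothesis, $a$ and $b$ hold at the same assignments. Either both are inconsistent, or they differ only on variables with one possible value, in which case $f^a=f^b$.
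- **Recur.** Let $z,x,x'$ witness $f\models X\leadsto Y$. The worlds $f^{z;X=x}$ and $f^{z;X=x'}$ differ only in coordinate $X$. By induction in topological order, their states agree at every variable not reachable from $X$ in the graph of $f$. They differ at $Y$, so there is a path from $X$ to $Y$. A cycle of $\leadsto$ would therefore give a cycle in this graph.
- **Dependence rules.** ConI and DepE are immediate. ConE follows from property (a) for the second row of Lemma 3, which was proved for any occurrence of $\mathrm{con}(Y)$ in a $\mathcal{COD}$-formula. For DepI, apply the premise to each pair of worlds in the set whose states agree on $\mathbf X$.
- **FunE.** A uniform set is the image of a causal team with some system $F$, so it satisfies $\Phi^F$ by (2).

This completes the proof of (C). ∎

**Corollary.** *Exp, associativity of $\vee$, and distribution of $[a]$ over $\vee$ can all be deleted from the calculi, and Int can be restricted to the case where $\varphi$ is an equation, without changing derivability.*

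*Proof.* The full calculi are sound, and the completeness proofs in Sections 6 and 7 use only the remaining rules. ∎
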